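\documentclass{article}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{booktabs, tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\cP{\mathcal{P}}
\def\QQ{\mathbb{Q}}

\title{Labelled 4-regular planar graphs in four equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Noy, Requil\'e and Ru\'e that the generating function of connected labelled 4-regular planar graphs has an algebraic, effectively computable derivative. The proof yields four explicit equations for series in one variable. The same computation counts labelled 3-connected 4-regular planar graphs and simple 4-regular rooted maps.
\end{abstract}

\section{Introduction}

Labelled planar graphs were counted by Gim\'enez and Noy \cite{gn}, and cubic planar graphs by Bodirsky, Kang, L\"offler and McDiarmid \cite{bklm}. Both solutions rest on a known census of the 3-connected members of the class.

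In degree four, procedures for generating the graphs have long been available \cite{lehel,bdg,bggmtw}, but no such census was at hand until Noy, Requil\'e and Ru\'e \cite{nrr} solved the counting problem. Their solution passes from simple to arbitrary quadrangulations, then to 3-connected 4-regular maps counted by simple and double edges, and finally to graphs. It takes more than thirty equations and the inversion of a change of two variables. In \cite{nrr2} the same authors carry out the elimination by computer and derive asymptotic estimates. We know of no other proof.

In this paper we reach their theorem by a more direct route. Let $g_n$ and $c_n$ be the numbers of arbitrary and of connected simple 4-regular planar graphs on $n$ labelled vertices. Write $C(x)=\sum c_nx^n/n!$, so that $\sum g_nx^n/n!=e^{C(x)}$. We prove the main theorem of \cite{nrr} in the following explicit form.

\begin{theorem}\label{th:main}
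The series $C'(x)$ is algebraic and its coefficients are effectively computable. More precisely, with the abbreviations
$$
\Gamma=U(1-U),\qquad z=x(1+D)^2,\qquad W=\frac{zB+z-x}{2},\qquad L=\frac{xD}{2+x},
$$
the system
\begin{align}
\Gamma&=B+\frac{z(1+B)^2}{1-W},\label{eq:1}\\
\frac{2\Gamma}{1+\Gamma}-\frac{U}{(1+U)^3}&=z+\frac{2B}{1+B},\label{eq:2}\\
8Y&=z(z+2B-\Gamma)+\frac{4W^2}{1-W}-(z-x)^2\notag\\
&\qquad+x(D-L)^2+\frac{x^2(4D^3+D^4)}{3},\label{eq:3}\\
(1+x^2)D&=4Y+L+L^2+\frac{xW}{1-W}\label{eq:4}
\end{align}
has a unique solution $(U,B,D,Y)$ in power series in $x$ without constant term. This solution is algebraic, it can be computed by iteration, and $Y=xC'(x)$.
\end{theorem}

\begin{corollary}\label{coro}
The numbers $g_n$ obey a linear recurrence whose coefficients are polynomials in $n$.
\end{corollary}

The other two theorems of \cite{nrr} follow by changing the value of one parameter.

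\begin{theorem}\label{th:3conn}
Let $\tau(x)$ be the exponential generating function of labelled simple 3-connected 4-regular planar graphs. Then $8\tau'(x)=x+2B-\Gamma$, where $\Gamma=U(1-U)$ and $U,B$ are the series without constant term determined by \eqref{eq:1} and \eqref{eq:2} with $z=x$ and $W=0$. In particular $\tau'(x)$ is algebraic and effectively computable.
\end{theorem}

\begin{theorem}\label{th:maps}
The series $M(x)$ counting simple 4-regular rooted planar maps by vertices is algebraic and effectively computable.
\end{theorem}

Our plan is to split a graph along its 2-edge-cuts only. The resulting pieces are the medial graphs of 2-connected maps. A piece may have many embeddings, so we count embedded pieces, each weighted by the reciprocal of the number of its embeddings. The key observation is that this number is a power of two which can be read off from the edges of the 2-connected map that are in series or in parallel. The weight therefore changes just one geometric series in the classical decomposition of 2-connected maps, and 3-connected 4-regular graphs never have to be counted on the way. The scheme is as follows.

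\begin{center}
\begin{tabular}{c}
\fbox{Weighted 2-connected maps (Section \ref{sec:maps})}\\[2pt]
$\Downarrow$\\[2pt]
\fbox{4-regular planar multigraphs without 2-edge-cuts (Section \ref{sec:prime})}\\[2pt]
$\Downarrow$\\[2pt]
\fbox{4-regular planar graphs (Section \ref{sec:graphs})}
\end{tabular}
\end{center}

Several ingredients come from earlier work. The decomposition of 2-connected maps is due to Tutte \cite{tutte}; its version for quadrangulations \cite{ms} is also the first step in \cite{nrr}. The idea of altering only its series and parallel parts, in order to count diagrams up to a local move, is that of Sundberg and Thistlethwaite \cite{st}, who counted alternating tangles up to flypes. Zinn-Justin and Zuber \cite{zz} recast their argument, removing 2-edge-cuts by a rescaling like our $z=x(1+D)^2$. Lemma \ref{lem:emb} is an instance of the description of all embeddings of a 2-connected graph that goes back to Whitney \cite{whitney} and Mac Lane \cite{maclane}. Networks, and their classification by the root edge, are taken from \cite{bklm,nrr}. Our contribution is to combine these through the weighting above. No result of \cite{nrr,nrr2} is used, and the only enumerative input is Tutte's formula \eqref{eq:S}.

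The paper is organized according to the diagram. Theorem \ref{th:3conn} is proved in Section \ref{sec:prime}, Theorem \ref{th:main} and its corollary in Section \ref{sec:graphs}, and Theorem \ref{th:maps} in Section \ref{sec:simple}.

\section{Counting 2-connected maps}\label{sec:maps}

A map is a connected multigraph embedded in the oriented sphere. A rooted map has a distinguished directed edge, whose tail is the root vertex and whose right side is the root face. A map is \emph{2-connected} if it has at least two edges, no loop and no cut vertex; multiple edges are allowed. A \emph{3-connected} map is simple and has at least four vertices. Both classes are closed under duality.

Let $S(y)=y^5+4y^7+6y^8+\cdots$ count rooted 3-connected maps by their non-root edges. Tutte's formula \cite{tutte} (see also \cite{ms}) can be written as
\begin{equation}\label{eq:S}
y+S(y)=\frac{2y}{1+y}-\frac{U}{(1+U)^3},\qquad y=U(1-U),\quad U(0)=0.
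\end{equation}

\subsection{Twins and tangles}

Let $N$ be a 2-connected map with $n\ge3$ edges. Two edges are \emph{parallel twins} if they have the same two ends, and \emph{series twins} if they lie on the same two faces. Duality exchanges these notions. The two edges at a vertex or a face of degree 2 are twins.

No edge has twins of both kinds. Indeed, if $e$ and $e'$ are parallel, the two faces of $e$ lie on opposite sides of the cycle $ee'$, so a series twin of $e$ could only be $e'$. But then $\{e,e'\}$ would be an edge cut, and a third edge would make one of the ends of $e$ a cut vertex.

The edges thus fall into \emph{classes} of mutual twins, an edge without twins being a class by itself. Put
\begin{align*}
f(N)&=n-\text{(number of classes)},\\
d(N)&=\text{number of vertices and faces of degree 2}.
\end{align*}
The \emph{weight} of $N$ is $z^nv^{d(N)}\lambda^{f(N)}$. It is invariant under duality.

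A \emph{tangle} is a rooted 2-connected map with its root edge removed; the ends of that edge are its \emph{poles}. Its weight is defined in the same way, except that the root edge is left out of the edge count and of its class, and the vertices and faces incident with the root edge are ignored. A single edge is the \emph{trivial} tangle, of weight $z$.

We use the classical decomposition theorem \cite{tutte,ms}. Every non-trivial tangle is of exactly one of the following types, and the smaller tangles involved, called its \emph{terms}, are uniquely determined.
\begin{itemize}
\item \emph{Series}: a sequence of at least two non-series tangles, joined end to end.
\item \emph{Parallel}: a sequence of at least two non-parallel tangles, placed side by side between the poles.
\item \emph{Polyhedral}: a rooted 3-connected map with its root edge removed and every other edge replaced with a tangle.
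\end{itemize}
Duality exchanges the first two types and preserves the third. If $T$ is the tangle of a rooted map $N$, the terms of $N$ are those of $T$ together with the root edge, regarded as one more trivial term. In the series and parallel cases the terms of $T$ are ordered linearly and those of $N$ cyclically.

\begin{lemma}\label{lem:weight}
Let $N$ be a rooted 2-connected map with at least three edges, and let $T$ be its tangle.
\begin{itemize}
\item[(a)] Edges in different terms of $N$ are twins if and only if both are trivial terms and $T$ is series or parallel.
\item[(b)] The weight of $T$, or of $N$, is the product of the weights of its terms. In the series and parallel cases this product is to be multiplied by $\lambda^{j-1}$ if there are $j\ge1$ trivial terms, and by $v$ for each pair of consecutive trivial terms.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing each term of $N$ with an edge gives a \emph{skeleton}, which is a cycle of length at least three, a bundle of parallel edges, or a 3-connected map. If edges in different terms have the same ends, then so do the corresponding edges of the skeleton, and hence $T$ is parallel. Applied to the root edge, this shows that a non-trivial tangle with an edge between its poles is parallel. The terms of a parallel tangle are not parallel, so our two edges are trivial terms. The converse is clear, and duality gives the statement for series twins. This proves (a).

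Substitution in the skeleton does not change which edges of a given term are twins, nor the degrees of the inner vertices and faces of the term. By (a), the only new effect on the classes is that the trivial terms form one class in the series and parallel cases. Again by (a), a vertex or face of the skeleton has degree 2 in $N$ exactly when it lies between two consecutive members of this class. This proves (b).
\end{proof}

\subsection{The equations}

The following series are sums of weights:
\begin{itemize}
\item $\Gamma$ counts all tangles.
\item $A$ counts parallel and polyhedral tangles, and $B=A/(1-A)$ counts non-empty sequences of them.
\item $R$ counts rooted 2-connected maps with at least three edges, and $vK$ counts those among them whose root vertex has degree 2.
\end{itemize}

\begin{lemma}\label{lem:maps}
Let $W=\lambda z(v+B)$. Then
\begin{align}
\Gamma&=B+\frac{z(1+B)^2}{1-W},\label{eq:Gamma}\\
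\Gamma+S(\Gamma)&=z+\frac{2B}{1+B},\label{eq:B}\\
R&=z(z+2B-\Gamma)+2\lambda z^2\left(\frac{(v+B)^2}{1-W}-v^2\right),\label{eq:R}\\
K&=\lambda z^2\left(\frac{v+B}{1-W}-v\right).\label{eq:K}
\end{align}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:weight} throughout.

\emph{Equation \eqref{eq:Gamma}.} Every tangle is, in a unique way, a non-empty sequence of non-series tangles joined end to end. Sequences with no trivial term give $B$. In any other sequence, the part before the first trivial term and the part after the last give $1+B$ each. Between two successive trivial terms there is a \emph{gap}, which gives $v$ if it is empty and $B$ otherwise (see Figure \ref{fig}). So the first trivial term contributes $z$, and each later one, with the gap before it, contributes $\lambda z(v+B)=W$.

\emph{Equation \eqref{eq:B}.} Polyhedral tangles are counted by $S(\Gamma)$. By duality, series and parallel tangles are each counted by $A-S(\Gamma)$. Hence $\Gamma=z+2A-S(\Gamma)$, and $A=B/(1+B)$.

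\emph{Equation \eqref{eq:R}.} The root edge has no twin when the tangle is polyhedral, or is series or parallel with no trivial term. These maps give
$$
z\bigl(S(\Gamma)+2(B-A)\bigr)=z(z+2B-\Gamma).
$$
If the root edge has a series twin, its class consists of $j\ge2$ edges alternating cyclically with $j$ gaps, which gives $\lambda^{j-1}z^j(v+B)^j$. We sum over $j\ge2$ and subtract $\lambda z^2v^2$, which corresponds to the map with only two edges. Parallel twins contribute the same amount.

\emph{Equation \eqref{eq:K}.} The root vertex has degree 2 exactly when the root edge has a series twin and the gap at its tail is empty. So in the last sum one factor $v+B$ is replaced with $v$.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.4pt}]
\draw (0,0)--(2,0) (3.4,0)--(4.4,0);
\filldraw[fill=gray!30] (2,0) to[bend left=60] (3.4,0) to[bend left=60] (2,0);
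\foreach \p in {0,1,2,3.4,4.4} \node[dot] at (\p,0) {};
\node at (.5,.25) {$s$}; \node at (1.5,.25) {$t$}; \node at (3.9,.25) {$u$};
\begin{scope}[xshift=6cm]
\draw (0,.4)--(.5,0)--(0,-.4);
\draw (.5,0) to[bend left=50] (1.5,0) to[bend left=50] (.5,0);
\draw (2.2,.3)--(1.5,0)--(2.2,-.3) (3.2,.3)--(3.9,0)--(3.2,-.3);
\draw (4.4,.4)--(3.9,0)--(4.4,-.4);
\filldraw[fill=gray!30] (2.2,-.45) rectangle (3.2,.45);
\foreach \p in {.5,1.5,3.9} \node[dot] at (\p,0) {};
\node at (.5,.35) {$s$}; \node at (1.5,.35) {$t$}; \node at (3.9,.35) {$u$};
\end{scope}
\end{tikzpicture}
\caption{\em Three series twins (left) and the medial map (right). The empty gap becomes a double edge. The non-empty gap can be flipped over.}
\label{fig}
\end{figure}

By \eqref{eq:S}, the substitution $\Gamma=U(1-U)$ turns \eqref{eq:B} into \eqref{eq:2}. To solve our systems we use a standard form of the implicit function theorem.

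\begin{lemma}\label{lem:system}
Let $\mathbf F=(F_1,\dots,F_m)$ be rational functions over $\QQ$ of $x$ and $\mathbf y=(y_1,\dots,y_m)$ that are defined and vanish at the origin. Suppose that the matrix $J=(\partial F_i/\partial y_j)$, evaluated at the origin, is invertible. Then $\mathbf F=0$ has a unique solution $\mathbf y(x)$ in power series without constant term. It is algebraic, and it is the limit of the iteration $\mathbf y\mapsto\mathbf y-J^{-1}\mathbf F(x,\mathbf y)$ started at $0$.
\end{lemma}

\begin{proof}
The derivatives of the iterated map with respect to $\mathbf y$ vanish at the origin. So if two vectors without constant term agree modulo $x^k$, their images agree modulo $x^{k+1}$. This gives existence and uniqueness, and each step produces a further coefficient.

The Jacobian matrix is invertible at the solution, since its constant term is $J$. By the chain rule, every derivation of the field $\QQ(x,\mathbf y(x))$ that vanishes on $\QQ(x)$ is zero. In characteristic zero, a finitely generated extension with this property is algebraic \cite[Chapter VIII, \S5]{lang}.
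\end{proof}

\section{Prime 4-regular planar multigraphs}\label{sec:prime}

In a 4-regular multigraph the number $c(X)$ of edges leaving a vertex set $X$ is even. A connected 4-regular multigraph is \emph{prime} if $c(X)\ge4$ for every non-empty proper subset $X$. The prime multigraphs on one and two vertices are the double loop and the quadruple edge. Let $\cP$ be the class of planar prime multigraphs with at least three vertices. Vertices are labelled, and parallel edges are not distinguished from one another.

A multigraph $H\in\cP$ has no loop, triple edge or cut vertex. If $st$ is a double edge, only four edges leave $\{s,t\}$, so $H-\{s,t\}$ is connected. Hence in every embedding each double edge bounds exactly one face. The embeddings of $H$ are therefore the same as those of its underlying simple graph. Let $e(H)$ be their number, with the sphere oriented.

Recall that the \emph{medial map} of a map $N$ has a vertex on each edge of $N$ and an edge across each corner. Its faces correspond to the vertices and faces of $N$, with the same degrees, and dual maps have the same medial map. This construction is a bijection from rooted maps with $n$ edges to rooted 4-regular maps with $n$ vertices, in which the root vertex becomes the root face \cite{tutte}.

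A 2-edge-cut of the medial map is a pair of edges lying on the same two faces, that is, a pair of corners of $N$ at the same vertex and in the same face. For $n\ge2$, such a pair exists exactly when $N$ is not 2-connected. Thus the embeddings of members of $\cP$ are the medial maps of the 2-connected maps $N$ with at least three edges, and $d(N)$ is the number of double edges.

\begin{lemma}\label{lem:emb}
If $H\in\cP$ is the medial graph of $N$, then
$$
e(H)=2^{f(N)-d(N)+1}.
$$
Moreover, $f(N)=0$ if and only if $H$ is simple and 3-connected.
\end{lemma}

\begin{proof}
We use induction on the number $n$ of vertices of $H$. If $n=3$, then $H$ is a doubled triangle and $N$ is a triangle or its dual, so $e=1$, $f=2$ and $d=3$. Let $n\ge4$.

Suppose first that no two vertices separate $H$. By Whitney's theorem \cite{whitney}, a 3-connected planar graph has exactly two embeddings, which are mirror images; so $e(H)=2$. Two twins form a 2-cycle in $N$ or in its dual. As they do not separate $H$, this cycle bounds a face, and they are the ends of a double edge of $H$. Conversely, the ends of a double edge are twins. Double edges are disjoint, for if $st$ and $tu$ were both double, $\{s,u\}$ would separate $H$. Hence $f(N)=d(N)$, which gives both claims.

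Suppose now that $\{s,t\}$ separates $H$. Every component of $H-\{s,t\}$ sends at least four edges to $\{s,t\}$, so there are two components $X_1,X_2$, and each sends exactly four. Each sends two to $s$ and two to $t$: if $X_i$ sent three or more to $s$, say, then $c(X_i\cup\{s\})\le2$.

Consider any embedding of $H$. The two edges from $s$ to $X_1$ lie on a cycle that avoids the connected set $X_2$, so they are consecutive around $s$. Thus two opposite faces at $s$ meet both $X_1$ and $X_2$. Being bounded by cycles, both contain $t$. A closed curve through $s$, $t$ and these two faces separates $X_1$ from $X_2$. Let $H_i$ be obtained from $H$ by replacing $X_{3-i}$ with a double edge $st$. It is prime, since it also arises by contracting $X_{3-i}$ into $s$. Cutting along the curve, and gluing back, is a bijection between embeddings of $H$ and pairs of embeddings of $H_1$ and $H_2$. Hence
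$$
e(H)=e(H_1)\,e(H_2).
$$

In the medial map of $N$, the two opposite faces correspond to the two ends or to the two faces of the edge $s$. So $s$ and $t$ are twins, and $f(N)>0$. By duality we may assume that they are parallel. Then $H_i$ is the medial graph of the map $N_i$ formed by the 2-cycle $st$ and the side of it that contains $X_i$. Twins on opposite sides of this cycle must be parallel to $s$ and $t$, while $s$ and $t$ have no series twins in $N$, $N_1$ or $N_2$. So the classes of $N$ are those of $N_1$ and $N_2$, with the two classes containing $s$ and $t$ united. It follows that
$$
f(N)=f(N_1)+f(N_2)-1,\qquad d(N)=d(N_1)+d(N_2)-2.
$$
Thus $f-d+1$ is additive, and the induction is complete.
\end{proof}

\begin{lemma}\label{lem:prime}
For $\lambda=1/2$ we have
$$
\frac R8=\sum_{H\in\cP}n\left(\frac v2\right)^{d}\frac{z^n}{n!},
\qquad
K=\sum_{H\in\cP}2d\left(\frac v2\right)^{d-1}\frac{z^n}{n!},
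$$
where $n$ and $d$ are the numbers of vertices and double edges of $H$.
\end{lemma}

\begin{proof}
Each $H$ gives $4n\,e(H)$ rooted maps with labelled vertices, and $2d\,e(H)$ of them have a root face of degree 2. By Lemma \ref{lem:emb}, each is the medial map of a map of weight
$$
z^nv^d2^{-f}=\frac{2z^n(v/2)^d}{e(H)}.
$$
The factor $e(H)$ cancels. Since a rooted map has $n!$ distinct labellings, summing over $H$ and dividing by $n!$ gives $R$ and $vK$.
\end{proof}

\paragraph{Proof of Theorem \ref{th:3conn}.}
A 3-connected 4-regular graph is prime. By Lemma \ref{lem:emb}, the graphs to be counted correspond to the maps with $f=0$, and each gives $8n$ labelled rooted maps. Hence $8x\tau'(x)$ is the value of $R$ at $\lambda=0$ and $z=x$, where $W=0$. Now use Lemma \ref{lem:maps}. At $x=0$, equations \eqref{eq:1} and \eqref{eq:2} have the independent linear parts $U-B$ and $U-2B$, so Lemma \ref{lem:system} applies. \qed

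\section{Labelled 4-regular planar graphs}\label{sec:graphs}

Let $H'$ be a connected 4-regular multigraph with a directed root edge $st$. To \emph{insert} $H'$ in an edge $ab$ of another multigraph, delete $ab$ and $st$ and add the edges $as$ and $tb$. Reversing both $ab$ and $st$ describes the same insertion.

\begin{lemma}\label{lem:core}
A connected 4-regular multigraph $H$ with a marked vertex $r$ arises in exactly one way from a prime multigraph containing $r$, its \emph{core}, by at most one insertion in each edge. It is planar if and only if the core and the inserted multigraphs are planar.
\end{lemma}

\begin{proof}
Call a vertex set $X$ a \emph{pocket} if $r\notin X$ and $c(X)=2$. Since cuts are even, a pocket and its complement both induce connected subgraphs. If two pockets $X,X'$ intersect, then $c(X\cup X')\le c(X)+c(X')-c(X\cap X')\le2$. If they are disjoint but adjacent, then again $c(X\cup X')\le2$. In both cases their union is a pocket, so the maximal pockets are disjoint and pairwise non-adjacent.

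Replace each maximal pocket, together with its two edges, with a single edge. The result is prime, because a 2-edge-cut in it would give a pocket of $H$ containing a vertex that lies in no maximal pocket. This proves existence.

Conversely, in any such representation the edges of the core give edge-disjoint paths in $H$. As the core is prime, no pocket contains a vertex of the core. Pockets are connected, so the inserted vertex sets are exactly the maximal pockets. This proves uniqueness.

The core and the inserted multigraphs are minors of $H$. In the other direction, an insertion preserves planarity, since $H'$ can be drawn with its root edge on the outer face.
\end{proof}

A \emph{network} is a labelled connected 4-regular planar multigraph with a directed root edge whose deletion leaves a simple graph. Let $D(x)$ be the exponential generating function of networks, and $L(x)$ that of networks whose root edge is a loop. In Lemma \ref{lem:core}, the multigraph $H$ is simple and planar exactly when
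\begin{itemize}
\item the core is planar and everything inserted is a network;
\item each loop of the core receives a network whose root edge is not a loop;
\item in each set of parallel edges of the core, at most one is left intact.
\end{itemize}

\begin{lemma}\label{lem:graphs}
Let $Y=xC'(x)$, and evaluate $R$ and $K$ at
$$
\lambda=\frac12,\qquad z=x(1+D)^2,\qquad v=1-\frac1{(1+D)^2}.
$$
Then
\begin{align}
L&=\frac x2(D-L),\label{eq:L}\\
Y&=\frac x8(D-L)^2+x^2\left(\frac{D^3}{6}+\frac{D^4}{24}\right)+\frac R8,\label{eq:Y}\\
D&=4Y+L+L^2+\frac{x^2D^2}{2}+\frac{K}{(1+D)^2}.\label{eq:D}
\end{align}
\end{lemma}

\begin{proof}
\emph{Equation for $L$.} A loop at the root vertex forces the core at that vertex to be the double loop. The other loop receives a network counted by $D-L$, taken up to reversal of its root edge.

\emph{Equation for $Y$.} The series $Y$ counts connected simple 4-regular planar graphs with a marked vertex, and we sort them by their core. The double loop receives an unordered pair of networks as above, giving $\frac x2\left(\frac{D-L}2\right)^2$. The quadruple edge receives a set of three or four networks, giving the second term. In a core from $\cP$, a simple edge contributes $1+D$ and a double edge contributes
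$$
D+\frac{D^2}{2}=(1+D)^2\,\frac v2.
$$
A core with $n$ vertices and $d$ double edges has $2n$ edges in all, so it contributes $x^n(1+D)^{2n}(v/2)^d=z^n(v/2)^d$. There are $n$ choices for the marked vertex, and by Lemma \ref{lem:prime} the total is $R/8$.

\emph{Equation for $D$.} The root edge $st$ of a network is a simple edge, a loop, or one half of a double edge. The first two cases give $4Y$ and $L$. In the third case, take the core at $s$. If $t$ is not in the core, then the double edge is the cut around a pocket. Replacing it with a loop at each end gives an ordered pair of networks rooted at loops, hence $L^2$.

Otherwise both edges $st$ are intact edges of the core. If the core is the quadruple edge, its other two edges must receive networks, giving $x^2D^2/2$. If the core is in $\cP$, there are $2d$ choices for the directed double edge $st$, which now contributes $1$ instead of $(1+D)^2v/2$. By Lemma \ref{lem:prime} the total is $K/(1+D)^2$.
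\end{proof}

\paragraph{Proof of Theorem \ref{th:main}.}
Make the substitution of Lemma \ref{lem:graphs} in the series of Lemma \ref{lem:maps}, and define $U$ by $\Gamma=U(1-U)$ and $U(0)=0$. Since $zv=z-x$, we have $W=(zB+z-x)/2$, and \eqref{eq:L} gives $L=xD/(2+x)$. Equations \eqref{eq:Gamma} and \eqref{eq:B} become \eqref{eq:1} and \eqref{eq:2}, while \eqref{eq:R} and \eqref{eq:K} become
\begin{align*}
R&=z(z+2B-\Gamma)+\frac{4W^2}{1-W}-(z-x)^2,\\
\frac{K}{(1+D)^2}&=\frac{xW}{1-W}-x^2\left(D+\frac{D^2}{2}\right).
\end{align*}
Substituting these in \eqref{eq:Y} and \eqref{eq:D} gives \eqref{eq:3} and \eqref{eq:4}. So our series $U$, $B$, $D$ and $Y=xC'(x)$, none of which has a constant term, solve the system.

At $x=0$ we have $z=W=L=0$, and the linear parts of the four equations are
$$
U-B,\qquad U-2B,\qquad 8Y,\qquad D-4Y.
$$
They are independent, and Lemma \ref{lem:system} completes the proof. \qed

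\paragraph{Proof of Corollary \ref{coro}.}
We repeat the argument of \cite{nrr}, credited there to Bousquet-M\'elou. The space $\QQ(x,C')\,e^{C}$ has finite dimension over $\QQ(x)$ and is closed under differentiation. Hence $e^C$ satisfies a linear differential equation with polynomial coefficients, and extracting coefficients gives the recurrence. \qed

\section{Simple 4-regular maps}\label{sec:simple}

In a map, each pocket is enclosed by a curve that crosses only its two edges. So the core at the root vertex and the inserted pieces inherit embeddings, and these determine the map. We root the core at the half-edge where the root edge begins. Its edges are then distinguishable, and no embeddings have to be identified, so the appropriate value of $\lambda$ is $1$.

\paragraph{Proof of Theorem \ref{th:maps}.}
Let $D$ now be the ordinary generating function of rooted 4-regular maps that become simple when the root edge is deleted, and $L$ that of those rooted at a loop. Take $\lambda=1$, with $z$ and $v$ as in Lemma \ref{lem:graphs}. There are two rooted cores with one vertex and one with two vertices. In a larger core, a double edge contributes $2D+D^2=(1+D)^2v$. The cases in the proof of Lemma \ref{lem:graphs} give
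\begin{align*}
L&=2x(D-L),\\
M&=2x(D-L)^2+x^2(4D^3+D^4)+R,\\
D&=M+L+2xL(D-L)+3x^2D^2+\frac{2K}{(1+D)^2}.
\end{align*}
The last three terms count maps rooted on a double edge, according as the core has one, two or more vertices. The factor 3 chooses the partner of the root edge in the quadruple edge, and the factor 2 in front of $K$ chooses the side of the root edge on which the face of degree 2 lies.

Eliminate $L$, $R$ and $K$, and add equations \eqref{eq:1} and \eqref{eq:2} with $W=zB+z-x$. This gives four equations in $U,B,D,M$, whose linear parts at $x=0$ are $M$, $D-M$, $U-B$ and $U-2B$. Lemma \ref{lem:system} applies once more. \qed

\section*{Table}

Table \ref{tab} lists the first coefficients given by the three systems. They agree with the tables in \cite{nrr}.

\begin{table}[htb]
\centering
\begin{tabular}{crrrr}
\toprule
$n$ & $[x^n]\,8Y$ & $c_n=(n-1)!\,[x^n]\,Y$ & $[x^n]\,8x\tau'$ & $[x^n]\,M$\\
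\midrule
6 & 1 & 15 & 1 & 1\\
7 & 0 & 0 & 0 & 0\\
8 & 4 & 2520 & 4 & 4\\
9 & 6 & 30240 & 6 & 6\\
10 & 29 & 1315440 & 29 & 29\\
11 & 88 & 39916800 & 88 & 88\\
12 & 322 & 1606651200 & 310 & 334\\
13 & $4433/4$ & 66356690400 & 1066 & 1196\\
14 & $7883/2$ & 3067975310400 & 3700 & 4386\\
\bottomrule
\end{tabular}
\caption{Coefficients for connected graphs, 3-connected graphs and simple maps, all 4-regular and planar, with $n$ vertices.}\label{tab}
\end{table}

\begin{thebibliography}{99}

\bibitem{bklm} M.~Bodirsky, M.~Kang, M.~L\"offler and C.~McDiarmid. Random cubic planar graphs. \emph{Random Structures Algorithms}, 30:78--94, 2007.

\bibitem{bggmtw} G.~Brinkmann, S.~Greenberg, C.~Greenhill, B.~D. McKay, R.~Thomas and P.~Wollan. Generation of simple quadrangulations of the sphere. \emph{Discrete Math.}, 305:33--54, 2005.

\bibitem{bdg} H.~J. Broersma, A.~J.~W. Duijvestijn and F.~G\"obel. Generating all 3-connected 4-regular planar graphs from the octahedron graph. \emph{J. Graph Theory}, 17:613--620, 1993.

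\bibitem{gn} O.~Gim\'enez and M.~Noy. Asymptotic enumeration and limit laws of planar graphs. \emph{J. Amer. Math. Soc.}, 22:309--329, 2009.

\bibitem{lang} S.~Lang. \emph{Algebra}. Revised third edition, Springer, 2002.

\bibitem{lehel} J.~Lehel. Generating all 4-regular planar graphs from the graph of the octahedron. \emph{J. Graph Theory}, 5:423--426, 1981.

\bibitem{maclane} S.~Mac Lane. A structural characterization of planar combinatorial graphs. \emph{Duke Math. J.}, 3:460--472, 1937.

\bibitem{ms} R.~C. Mullin and P.~J. Schellenberg. The enumeration of $c$-nets via quadrangulations. \emph{J. Combin. Theory}, 4:259--276, 1968.

\bibitem{nrr} M.~Noy, C.~Requil\'e and J.~Ru\'e. Enumeration of labelled 4-regular planar graphs. \emph{Proc. London Math. Soc.}, 119:358--378, 2019. arXiv:1709.04678.

\bibitem{nrr2} M.~Noy, C.~Requil\'e and J.~Ru\'e. Enumeration of labelled 4-regular planar graphs II: asymptotics. arXiv:2001.05943.

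\bibitem{st} C.~Sundberg and M.~Thistlethwaite. The rate of growth of the number of prime alternating links and tangles. \emph{Pacific J. Math.}, 182:329--358, 1998.

\bibitem{tutte} W.~T. Tutte. A census of planar maps. \emph{Canad. J. Math.}, 15:249--271, 1963.

\bibitem{whitney} H.~Whitney. 2-isomorphic graphs. \emph{Amer. J. Math.}, 55:245--254, 1933.

\bibitem{zz} P.~Zinn-Justin and J.-B. Zuber. Matrix integrals and the counting of tangles and links. \emph{Discrete Math.}, 246:343--360, 2002. arXiv:math-ph/9904019.

\end{thebibliography}

\end{document}
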